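\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathcal H}
\newcommand{\bh}{\mathcal B(\mathcal H)}
\newcommand{\kh}{\mathcal K(\mathcal H)}
\newcommand{\tc}{\mathcal B_1}
\newcommand{\UI}{\mathcal U_{\mathcal I}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Short paths for invariant norms in unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
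\maketitle

\begin{abstract}
Let $\I$ be a Banach ideal of compact operators, and let the group
$$
\UI=\{u\mbox{ unitary}:\ u-1\in\I\}
$$
carry the Finsler metric of any continuous, conjugation invariant norm $N$. We show that the distance from $1$ to $u$ is the infimum of $N$ over the logarithms of $u$. In infinite dimension, the Hopf-Rinow theorem holds for all complete invariant norms if and only if $\I$ is not the trace class. Outside that case, a short one-parameter group is the only short path between its endpoints exactly when its speed is the only minimal logarithm and points to an extreme point of the unit ball. For symmetric norms we prove minimality, and the extreme point criterion, in every $C^*$-algebra. The main tool is an exact form of Thompson's exponential formula, valid in any $C^*$-algebra for triangles of perimeter less than $2\pi$.
\end{abstract}

\section{Introduction}

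A norm on Hermitian operators which is invariant under unitary conjugation defines a bi-invariant Finsler metric on the unitary group. Whatever the norm, the natural candidates for short paths are the curves $t\mapsto ue^{itz}$. For the uniform norm they are short when $\|z\|\le\pi$. The reason, which goes back to Porta and Recht \cite{pr}, is that unitaries act on the unit sphere. Let $\ell(u)$ be the largest $|\theta|\le\pi$ with $e^{i\theta}\in\sigma(u)$. Then $\ell(u)$ is the supremum of the angles $\arccos\operatorname{Re}\langle u\xi,\xi\rangle$ over unit vectors $\xi$, and therefore
\begin{equation}\label{ell}
\ell(uv)\le\ell(u)+\ell(v),\qquad \ell(e^{ix})\le\|x\|\ \mbox{ with equality if }\|x\|\le\pi .
\end{equation}

Antezana, Larotonda and Varela \cite{alv10} proved that the same curves are short for the symmetric norms on ideals of compact operators. They also proved uniqueness when the norm is strictly convex and $\|z\|<\pi$. Their argument combines Thompson's formula for matrices \cite{thompson} with the noncommutative Fatou lemma. The matrix case is also found in Szarek \cite{szarek}, and was extended to convex Lagrangians in \cite{alv14}. For the $p$-norms with $p\ge2$ of a finite von Neumann algebra, see \cite[Theorem 2.9]{mig} and the references there.

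Much less is known for norms that are only conjugation invariant. Larotonda \cite{lar19} showed, for very general Lie groups, that one-parameter groups are short near the identity, and described the other short paths there by means of the faces of the unit ball. Global results were obtained for compact semisimple groups by Larotonda and Miglioli \cite{lm23}. In \cite[Section 5.3.1]{lar19} it is proposed to study such norms on operator ideals, for instance the $c$-numerical radii. For $\mathrm U(n)$, it is conjectured in \cite[Section 4.1]{lar26} that $e^{itz}$ is short for every invariant norm whenever $\|z\|\le\pi$.

\medskip

Here we treat the global problem for all invariant norms $N$ on all Banach ideals of compact operators, matrices included. We prove that
$$
d_N(1,u)=\inf\{N(z):\ e^{iz}=u\}.
$$
The conjecture just mentioned turns out to be false, but it becomes true if the competing paths are required to be homotopic to $e^{itz}$. For complete norms the infimum is attained, with one exception: on the trace class there is an equivalent invariant norm for which some points are not joined by any short path. We also replace strict convexity by a necessary and sufficient condition for uniqueness. For symmetric norms, we obtain minimality and the uniqueness criterion in arbitrary $C^*$-algebras, with no Fatou property and no approximation by matrices. This covers all noncommutative symmetric spaces.

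\medskip

Section \ref{norms} introduces the norms, and Section \ref{distances} deals with lengths, logarithms and spectral flow. Section \ref{minimality} opens with our exact version of Thompson's formula (Proposition \ref{triangle}). We then prove minimality for symmetric norms (Theorem \ref{symmetric}), the distance formula (Theorem \ref{distance}) and the Hopf-Rinow theorem (Theorem \ref{hopf}). Section \ref{uniqueness} contains the uniqueness criterion (Theorem \ref{unique}) and the counterexample on the trace class (Theorem \ref{failure}).

\section{Invariant norms}\label{norms}

Let $\A$ be a unital $C^*$-algebra with norm $\|\cdot\|$. Let $\I\ne0$ be a self-adjoint two-sided ideal of $\A$, possibly $\A$ itself, which is complete for a norm satisfying
$$
\|x\|\le\|x\|_\I=\|x^*\|_\I,\qquad \|axb\|_\I\le\|a\|\,\|x\|_\I\,\|b\|\qquad(a,b\in\A).
$$
We write $\A_h$, $\I_h$ for the Hermitian parts, and $\UI$ for the group of unitaries in $1+\I$. For $x\in\A_h$ we put $\osc x=\max\sigma(x)-\min\sigma(x)$.

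\begin{defi}
An \emph{invariant norm} is a norm $N$ on $\I_h$ such that $N\le C\|\cdot\|_\I$ for some $C$, and $N(uxu^*)=N(x)$ for $u\in\UI$. It is \emph{symmetric} if it is the restriction of a norm on $\I$ with $N(axb)\le\|a\|N(x)\|b\|$. A nonzero $z\in\I_h$ is \emph{extreme} if $z/N(z)$ is an extreme point of the unit ball of $(\I_h,N)$.
\end{defi}

Throughout, $N$ is an invariant norm. It is complete exactly when it is equivalent to $\|\cdot\|_\I$. If $E$ is a symmetric Banach space of operators affiliated with a semifinite von Neumann algebra $\A$, then $\|\cdot\|_E$ is a symmetric norm on $\I=E\cap\A$, where $\|x\|_\I=\max(\|x\|,\|x\|_E)$.

By the \emph{compact setting} we mean that $\A=\bh$ and $\I\subset\kh$, with $\h$ separable, of finite or infinite dimension. Then $\I$ contains the trace class $\tc$, and the inclusion is continuous. If $\dim\h=\infty$, examples of invariant norms that are in general not symmetric are $\osc$ and the $c$-numerical radii $\sup_u|\Tr(cuxu^*)|$, where $0\ne c=c^*\in\tc$. We denote by $\varphi(n)$ the $\I$-norm of a projection of rank $n$.

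\begin{lem}\label{moves}
In the compact setting, let $x\in\I_h$, and let $p\perp q$ be rank one projections with $xp=\lambda p$ and $xq=\mu q$.
\begin{enumerate}
\item[(a)] If $0\le c\le\lambda-\mu$, then $N(x-cp+cq)\le N(x)$. The inequality is strict if $0<c<\lambda-\mu$ and $N$ is strictly convex.
\item[(b)] If $\dim\h=\infty$ and $\I\ne\tc$, then $N(x-s\lambda p)\le N(x)$ for $s\in[0,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
The unitary that exchanges the two eigenvectors and fixes their orthogonal complement lies in $\UI$. It conjugates $x$ to $x-(\lambda-\mu)(p-q)$, so (a) follows by convexity.

For (b), we first show that $\liminf\varphi(n)/n=0$. Otherwise $\varphi(n)\ge\kappa n$ for some $\kappa>0$ and all $n$. Let $0\le a\in\I$ have eigenvalues $a_1\ge a_2\ge\cdots$. Compressing to the first $n$ eigenvectors and averaging over their cyclic permutations gives $\kappa(a_1+\dots+a_n)\le\|a\|_\I$. Thus $\I=\tc$, which was excluded.

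Now choose mutually orthogonal rank one projections $q_1,\dots,q_n\perp p$ with $xq_k=\mu_kq_k$ and $|\mu_k|\le1/n$. The average of the $n$ conjugates of $x$ obtained by exchanging $p$ and $q_k$ is
$$
x-\lambda p+\frac{\lambda}{n}\sum_kq_k+\frac1n\sum_k\mu_k(p-q_k).
$$
Along a subsequence this tends to $x-\lambda p$ in $\I$. This proves the case $s=1$, and convexity gives the rest.
\end{proof}

\section{Rectifiable distances and logarithms}\label{distances}

A \emph{path} is a map $\gamma:[0,1]\to\UI$ such that $\gamma-1$ is continuous and piecewise $C^1$ in $\I$. Its \emph{speed} is $-i\gamma^*\dot\gamma\in\I_h$, and its length is
$$
L(\gamma)=\int_0^1N(-i\gamma^*\dot\gamma)\,dt .
$$
The distance $d_N(u,v)$ is the infimum of the lengths of the paths from $u$ to $v$, and a path is \emph{short} if it attains this infimum. Length is invariant under left and right translations, so we usually let paths start at $1$.

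For $z\in\I_h$, the \emph{segment} $\delta_z(t)=e^{itz}$ has length $N(z)$. Its \emph{reparametrizations} are the paths $\delta_z\circ s$, where $s$ is piecewise $C^1$ and nondecreasing from $0$ to $1$. Uniqueness of short paths is always meant up to reparametrization.

A \emph{logarithm} of $u\in\UI$ is any $z\in\I_h$ with $e^{iz}=u$. It is \emph{minimal} if no logarithm of $u$ has smaller norm $N$. If $\A$ is a von Neumann algebra, the argument with values in $(-\pi,\pi]$ gives a logarithm $\Arg u$. It belongs to $\I$ because it is $u-1$ times a bounded Borel function of $u$.

For the rest of this section we work in the compact setting.

\begin{rem}\label{diagonal}
If $z$ is a logarithm of $u$, then $k=(z-\Arg u)/2\pi$ is compact with integer spectrum, hence of finite rank. We call $\ind z=\Tr k$ the \emph{index} of $z$.

Fix an orthonormal basis of eigenvectors of $u$. The operator $k$ commutes with $u$ and vanishes on all but finitely many of its eigenspaces. On each of these it can be diagonalized by a unitary that is a finite rank perturbation of the identity. So every logarithm of $u$ is conjugate in $\UI$ to a diagonal logarithm of $u$ with the same index.
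\end{rem}

\begin{lem}\label{reduced}
Let $z\in\I_h$ be diagonal, and let $k$ be diagonal of finite rank, with integer entries and $\Tr k=0$. If the entries of $z$ on the support of $k$ differ by at most $2\pi$, then $N(z)\le N(z+2\pi k)$. In particular, a logarithm with $\osc z\le2\pi$ minimizes $N$ among the logarithms of $e^{iz}$ of the same index.
\end{lem}
\begin{proof}
If $k\ne0$, take entries $k_i\ge1$ and $k_j\le-1$. The $i$-th entry of $z+2\pi k$ exceeds the $j$-th by at least $2\pi$. By Lemma \ref{moves}(a), replacing $k_i,k_j$ with $k_i-1,k_j+1$ does not increase the norm. After finitely many steps $k=0$.
\end{proof}

We need to follow the eigenvalues along a path. What comes next is a description of the usual spectral flow through $-1$, in the spirit of Phillips \cite{phillips}.

\begin{defi}
A \emph{marking} of $u\in\UI$ is a nondecreasing sequence $\theta=(\theta_j)_{j\in\mathbb Z}$ of the following kind.
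\begin{itemize}
\item If $\dim\h<\infty$, it lists with multiplicity all the real arguments of the eigenvalues of $u$.
\item If $\dim\h=\infty$, it has limits $0$ and $2\pi$, and its terms in $(0,2\pi)$ list with multiplicity the arguments of the eigenvalues of $u$ other than $1$.
\end{itemize}
We set $\ind\theta=-k$, where $\theta_k\le\pi<\theta_{k+1}$.
\end{defi}

Suppose that $0<\alpha<2\pi$ and $e^{i\alpha}\notin\sigma(u)$. For each $k$ there is exactly one marking with $\theta_k<\alpha<\theta_{k+1}$. It is read off from the ordered eigenvalues of the logarithm with spectrum in $(\alpha-2\pi,\alpha)$, so it depends continuously on $u$ by Weyl's inequalities. Hence the markings form a covering space of $\UI$ for the uniform topology, and its deck transformations include the shifts.

The \emph{spectral flow} $\sfl(\gamma)$ is the increment of the index along a continuous family of markings of $\gamma(t)$. It is additive under concatenation, and invariant under homotopies with fixed endpoints. The index rises by one when an argument passes from $\le\pi$ to $>\pi$, and drops by one in the opposite case. Therefore
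$$
\sfl(\delta_z)=\ind z .
$$

A marking is \emph{proper} if $\dim\h<\infty$ or $0<\theta_0<2\pi$. A proper marking has an \emph{associated logarithm} $z$: its spectrum lies in $[\theta_0-2\pi,\theta_0]$, and the eigenvalue $\theta_0-2\pi$ has multiplicity $\#\{j\ge1:\theta_j=\theta_0\}$. This determines $z$ up to conjugation in $\UI$. We have $\osc z\le2\pi$, and counting the terms between $\pi$ and $\theta_0$ gives $\ind z=\ind\theta$.

\section{Minimality of segments}\label{minimality}

Thompson \cite{thompson} proved that $e^{ix}e^{iy}=e^{i(uxu^*+vyv^*)}$ for Hermitian matrices $x,y$ and suitable unitaries $u,v$. In \cite{alv12} this is extended to compact operators after enlarging the Hilbert space, and to embeddable II$_1$ factors in approximate form. Near the origin of a Banach algebra an exact formula comes from the deformation method of Kashiwara and Vergne \cite{kv}; see \cite{rouviere} and the appendix of \cite{robert}. For compact groups and small conjugacy classes, compare also \cite{jeffrey}. We use the deformation of \cite{kv}, with a vector field that can be controlled on a domain of optimal size.

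\begin{prop}\label{triangle}
Let $z\in\A_h$ with $\|z\|<\pi$. Among the pairs $(x,y)\in\A_h\times\I_h$ with $\|x\|+\|y\|+\|z\|<2\pi$, let $E_1$ be the set where $e^{ix}e^{iy}=e^{iz}$, and $E_0$ the set where $x+y=z$. There is a bijection $\Phi:E_1\to E_0$ of the form
$$
\Phi(x,y)=(uxu^*,vyv^*),
$$
with $u,v\in\UI$ depending on $(x,y)$. If either $(x,y)$ or $\Phi(x,y)$ is a commuting pair, then $\Phi(x,y)=(x,y)$.
\end{prop}
\begin{proof}
\emph{The domain.} Let $\Omega$ be the set of $(t,X,Y)\in[0,1]\times i\A_h\times i\I_h$ such that $-1\notin\sigma(e^{tX}e^{tY})$ and
$$
\rho:=\|X\|+\|Y\|+\|Z\|<2\pi,\qquad\mbox{where } Z=t^{-1}\log(e^{tX}e^{tY}).
$$
Here $\log$ is the principal branch, and $Z$ extends analytically to $t=0$ with value $X+Y$. The set $\Omega$ is relatively open.

Fix a point of $\Omega$, and consider the closed polygon based at $1$ with sides $tX,tY,-tZ$. Each of its points is reached from $1$ in two directions, so by (\ref{ell}) it has $\ell\le\rho/2<\pi$. On the first side this reads $\ell(e^{stX})\le\rho/2$ for all $s\in[0,1]$, which forces $t\|X\|\le\rho/2$. Permuting the sides cyclically gives $t\|Y\|\le\rho/2$. On the second side we obtain that
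$$
W_s=\log(e^{tX}e^{stY})\quad\mbox{satisfies}\quad \|W_s\|\le\rho/2,\quad W_0=tX,\quad W_1=tZ .
$$
Hence $\ad W_s$ and $t\ad Y$ have norm at most $\rho$ as operators on $\I$.

\emph{The vector field.} The functions
$$
h(\lambda)=\frac{1}{e^\lambda-1}\Big(\frac{\lambda}{1-e^{-\lambda}}-1\Big),\qquad k_s(\lambda)=\frac{e^{s\lambda}-1}{e^\lambda-1}
$$
are holomorphic in $|\lambda|<2\pi$ and have real Taylor coefficients. Thus
$$
F=\int_0^1h(\ad W_s)Y\,ds,\qquad G=\int_0^1k_s(t\ad Y)\,h(\ad W_s)Y\,ds
$$
are locally Lipschitz maps from $\Omega$ to $i\I_h$, and
\begin{equation}\label{bound}
\|F\|_\I+\|G\|_\I\le C(\rho)\|Y\|_\I .
\end{equation}
Put $A=e^{tX}$ and $B=e^{tY}$. The formula for the differential of the exponential gives
$$
\partial_sW_s=\frac{\ad W_s}{1-e^{-\ad W_s}}(tY)=tY+t\,(e^{\ad W_s}-1)\,h(\ad W_s)Y .
$$
Moreover $e^{\ad W_s}=\Ad_A\Ad_{e^{stY}}$, so that
$$
e^{\ad W_s}-1=(\Ad_A-1)+\Ad_A(\Ad_B-1)\,k_s(t\ad Y).
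$$
Integrating in $s$ and dividing by $t$, we get
\begin{equation}\label{kv}
Z-X-Y=(\Ad_A-1)F+\Ad_A(\Ad_B-1)G .
\end{equation}

\emph{The flow.} Consider in $\Omega$ the differential equation
\begin{equation}\label{ode}
\dot X=[a,X],\qquad \dot Y=[b,Y],\qquad\mbox{where } a=Y-F,\quad b=-G .
\end{equation}
Along a solution starting at $t_0$, solve $\dot u=au$ and $\dot v=bv$ with $u(t_0)=v(t_0)=1$. Then $u,v\in\UI$, $X=uX(t_0)u^*$ and $Y=vY(t_0)v^*$. So $\|X\|$, $\|Y\|$ and $\|Y\|_\I$ are constant.

Next, $\dot A=XA+[a,A]$ and $\dot B=YB+[b,B]$. For $g=AB$, equation (\ref{kv}) gives
$$
\dot gg^{-1}=X+(1-\Ad_A)a+\Ad_AY+\Ad_A(1-\Ad_B)b=Z .
$$
In particular $\dot g$ commutes with $g$, so $\frac{d}{dt}(tZ)=\frac d{dt}\log g=Z$. Hence $Z$ is constant, and so is $\rho$.

By (\ref{bound}), a solution has bounded derivative in $\A\times\I$, so it has limits at the ends of its interval of definition. These limits lie in $\Omega$, because $g=e^{tZ}$ with $Z$ constant, provided $\|Z\|<\pi$. Thus every solution with $Z=iz$ extends to $[0,1]$. The evolution from $t=1$ to $t=0$ is the required bijection. Finally, if $X$ and $Y$ commute, then $a$ and $b$ are multiples of $Y$, and the solution through $(X,Y)$ is constant.
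\end{proof}

The constant $2\pi$ is sharp: take $x=y=-z=2\pi/3$ in $\A=\mathbb C$.

\begin{coro}\label{exact}
Let $x\in\A_h$, $y\in\I_h$ and $c\in\mathbb R$ satisfy $\|x-c\|+\|y\|<\pi$. There is a unique $z\in\A_h$ with $\|z-c\|<\pi$ and $e^{iz}=e^{ix}e^{iy}$. It can be written as
$$
z=uxu^*+vyv^*,\qquad u,v\in\UI,
$$
in such a way that the two summands equal $x$ and $y$ whenever they commute.
\end{coro}
\begin{proof}
By (\ref{ell}), $z$ exists and $\|z-c\|\le\|x-c\|+\|y\|$. Apply the proposition to $x-c$, $y$ and $z-c$.
\end{proof}

In particular, the enlargement of the space in \cite{alv12} is unnecessary when $\|x\|+\|y\|<\pi$.

\subsection{Segments are short for symmetric norms}

A competing path may have $-1$ in its continuous spectrum, and then we cannot follow its logarithm. We replace the logarithm by a Laurent polynomial of almost the same modulus.

\begin{teo}\label{symmetric}
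Let $\A$ be any unital $C^*$-algebra and let $N$ be symmetric. If $z\in\I_h$ and $\|z\|\le\pi$, then $\delta_z$ is short. If $\A$ is a von Neumann algebra, any $u,v\in\UI$ are joined by a short path, and $d_N(u,v)=N(\Arg u^*v)$.
\end{teo}
\begin{proof}
Let $\omega$ be the square wave with $\omega=1$ on $(-\pi,\pi)$ and $\omega(\theta+2\pi)=-\omega(\theta)$. Its Fej\'er means are combinations of the functions $\cos((k+\frac12)\theta)$. They are bounded by $1$, and tend to $1$ uniformly on compact subsets of $(-\pi,\pi)$. Given $0<\epsilon<1$, a primitive of one of them is a real combination $r$ of the functions $\sin((k+\frac12)\theta)$ with
$$
|r'|\le1,\qquad r(\theta)/\theta\ge1-\epsilon\quad\mbox{for } 0<|\theta|\le\pi .
$$
Then $f(e^{i\theta})=e^{i\theta/2}r(\theta)$ and $g(e^{i\theta})=e^{i\theta/2}r'(\theta)$ are Laurent polynomials. They satisfy $f(1)=0$, $|g|\le1$ on the circle, and $\frac{df}{d\theta}=\frac i2f+g$.

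Let $\gamma$ be a path from $1$ to $e^{iz}$. Fix $t$, let $u=\gamma(t)$, and let $y$ be the speed from the right at $t$. Put $y_n=\frac1n\sum_{j=0}^{n-1}u^{-j}yu^j$. Then
$$
N(y_n)\le N(y),\qquad \|[u,y_n]\|_\I\le\tfrac2n\|y\|_\I,\qquad y-y_n=b-u^*bu
$$
for some $b\in\I_h$. The curve $\beta(h)=e^{ihb}\gamma(t+h)e^{-ihb}$ has $\dot\beta(0)=iuy_n$. Differentiate each monomial of $f(\beta(h))$ and move $y_n$ to the left. This gives, in $\I$,
\begin{align*}
f(\beta(h))&=f(u)+h\,y_n\big(\tfrac i2f(u)+g(u)\big)+hR_n+o(h)\\
&=e^{ihy_n/2}f(u)+h\,y_ng(u)+hR_n+o(h),
\end{align*}
where $\|R_n\|_\I\le C_f\|y\|_\I/n$. Since $N$ is symmetric, for $h\to0^+$ we have
$$
N(f(\gamma(t+h)))=N(f(\beta(h)))\le N(f(u))+hN(y)+hN(R_n)+o(h).
$$
As $n$ is arbitrary, the upper right derivative of the continuous function $N(f(\gamma(t)))$ is at most $N(y)$. Therefore $N(f(e^{iz}))\le L(\gamma)$.

Finally, $z=\kappa(z)f(e^{iz})$, where $\kappa(\theta)=\theta e^{-i\theta/2}/r(\theta)$ is continuous on $[-\pi,\pi]$ and bounded by $(1-\epsilon)^{-1}$. Hence $(1-\epsilon)N(z)\le L(\gamma)$.
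\end{proof}

\subsection{The distance for an invariant norm}

In the remainder of this section we work in the compact setting.

\begin{lem}\label{transport}
Let $\theta(t)$ be a continuous family of proper markings of a path $\gamma(t)$, with associated logarithms $z(t)$. Then $N(z(1))\le N(z(0))+L(\gamma)$.
\end{lem}
\begin{proof}
We may assume that $\gamma$ is $C^1$. Fix $t_0$, and let $u=\gamma(t_0)$, $z=z(t_0)$ and $\alpha=\theta_0(t_0)$. Let $y_0$ be the speed at $t_0$. It is enough to show that $N(z(t))$ is continuous at $t_0$, with upper right derivative at most $N(y_0)$.

The eigenvalue $e^{i\alpha}$ of $u$ is isolated, and its spectral projection $P$ has finite rank. For $t$ near $t_0$, let $P(t)$ be the Riesz projection of $\gamma(t)$ for a small circle around $e^{i\alpha}$. Following Kato \cite[II.4.2]{kato}, solve $\dot w=[\dot P(t),P(t)]w$ with $w(t_0)=1$, so that $P(t)=wPw^*$. The generator is anti-Hermitian and has bounded rank, so $w$ is a $C^1$ curve in $\UI$.

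The curve $\beta=w^*\gamma w$ commutes with $P$, and $\theta(t)$ is a marking of $\beta(t)$. At $t_0$ we have $u^*\dot\beta=iy_0+\dot w-u^*\dot wu$. The left side commutes with $P$, while the last two terms are off-diagonal with respect to $P$. Hence $\beta(t)=ue^{iy(t)}$, where $y(t)$ commutes with $P$ and, in $\I$,
$$
y(t)=(t-t_0)y_d+o(t-t_0),\qquad y_d=Py_0P+(1-P)y_0(1-P).
$$
Since $y_d$ is the average of $y_0$ and its conjugate by $1-2P\in\UI$, we have $N(y_d)\le N(y_0)$.

Write $y(t)=y_1(t)\oplus y_2(t)$ and $z=(\alpha-2\pi Q)\oplus z_2$ on $P\h\oplus(1-P)\h$. Here $Q$ is a projection and $\sigma(z_2)\subset(\alpha-2\pi,\alpha)$. Let $J=\{j:\theta_j(t_0)=\alpha\}$. For $t$ near $t_0$, the terms $\theta_j(t)$ with $j\in J$ are the eigenvalues of $\alpha+y_1(t)$, and the other terms stay away from $\alpha$. So the logarithm of $\beta(t)$ associated with $\theta(t)$ is
$$
\tilde z(t)=\big(\alpha+y_1(t)-2\pi Q(t)\big)\oplus z_2(t).
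$$
In this formula $Q(t)$ projects onto the eigenvectors labelled by the $j\in J$ with $j\ge1$, and $z_2(t)$ is the logarithm of $e^{iz_2}e^{iy_2(t)}$ with spectrum in $(\alpha-2\pi,\alpha)$.

The projections $Q(t)$ and $Q$ have the same rank, so they are conjugate in $P\h$. To the second block, if it is present, apply Corollary \ref{exact} with $c=\alpha-\pi$. Together these give
$$
\tilde z(t)=u_tzu_t^*+v_ty(t)v_t^*,\qquad u_t,v_t\in\UI .
$$
Since $N(z(t))=N(\tilde z(t))$, we conclude that
$$
-N(-y(t))\le N(z(t))-N(z)\le N(y(t)),
$$
which proves both assertions.
\end{proof}

In infinite dimension a marking may become improper, because eigenvalues can be absorbed by the essential spectrum. A small translation of the path prevents this.

\begin{lem}\label{twosided}
Let $\dim\h=\infty$, let $\gamma$ be a path, and fix an orthonormal basis. There are diagonal Hermitian operators $r$ of arbitrarily small trace norm such that, for every $t$, all the markings of $\gamma(t)e^{ir}$ are proper.
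\end{lem}
\begin{proof}
Take $r_n\in(0,1)$, $n\ge1$, with small sum, and put $\eta_n=2^{-n-1}\sin r_n$. The operators $\gamma(t)-1$ form a norm compact set of compact operators. So there are distinct basis vectors $f_n$ with $\|(\gamma(t)-1)f_n\|\le\eta_n$ for all $t$. By normality the same bound holds for the adjoint, and hence $|\langle(\gamma(t)-1)f_n,f_m\rangle|\le\sqrt{\eta_n\eta_m}$.

Let $rf_n=(-1)^nr_nf_n$, and let $r$ vanish on the other basis vectors. If $\xi=\sum\xi_nf_n$ is a finite sum over even $n$, the Cauchy-Schwarz inequality gives
$$
\operatorname{Im}\langle\gamma(t)e^{ir}\xi,\xi\rangle\ge\sum|\xi_n|^2\sin r_n-\Big(\sum|\xi_n|\sqrt{\eta_n}\Big)^2\ge\frac12\sum|\xi_n|^2\sin r_n .
$$
Thus $\gamma(t)e^{ir}$ has infinitely many eigenvalues in the open upper half-plane. The odd $n$ give the same for the lower half-plane. So no term of a marking equals $0$ or $2\pi$.
\end{proof}

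\begin{teo}\label{distance}
In the compact setting, let $N$ be any invariant norm. Every path $\gamma$ from $1$ to $u$ satisfies
$$
L(\gamma)\ge\inf\{N(z):\ z\in\I_h,\ e^{iz}=u,\ \ind z=\sfl(\gamma)\}.
$$
Consequently:
\begin{enumerate}
\item[(a)] $d_N(1,u)=\inf\{N(z):z\in\I_h,\ e^{iz}=u\}$, and $\delta_z$ is short if and only if $z$ is a minimal logarithm.
\item[(b)] If $\osc z\le2\pi$, then $L(\gamma)\ge N(z)$ for every path $\gamma$ from $1$ to $e^{iz}$ with $\sfl(\gamma)=\ind z$. In particular $\delta_z$ has least length in its homotopy class.
\end{enumerate}
\end{teo}
\begin{proof}
If $\dim\h<\infty$, apply Lemma \ref{transport}, starting from the marking of $1$ of index zero. Its associated logarithm is $0$.

If $\dim\h=\infty$, take a small $r$ as in Lemma \ref{twosided}, diagonal in a basis of eigenvectors of $u$. The marking of $e^{ir}$ of index zero has associated logarithm $r$. Lemma \ref{transport}, applied to $\gamma e^{ir}$, gives a logarithm $z'$ of $ue^{ir}$ with
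$$
N(z')\le N(r)+L(\gamma),\qquad \ind z'=\sfl(\gamma e^{ir}).
$$
By Remark \ref{diagonal} we may take $z'$ diagonal in the same basis. Then $z=z'-r$ is a logarithm of $u$, and $N(z)\le L(\gamma)+N(r)+N(-r)$.

It remains to compute the index of $z$. Let $\eta(s)=ue^{isr}$. The homotopy $\gamma(t)e^{isr}$ and the equality $\sfl(\delta_r)=0$ show that $\sfl(\gamma e^{ir})=\sfl(\gamma)+\sfl(\eta)$. The homotopy $e^{it(z+sr)}$ shows that $\ind z'=\ind z+\sfl(\eta)$. So $\ind z=\sfl(\gamma)$, and letting $r\to0$ proves the inequality.

Now (a) is immediate, and (b) follows from Lemma \ref{reduced}.
\end{proof}

\begin{rem}\label{finsler}
Neither the definiteness of $N$ nor the identity $N(-x)=N(x)$ was used in Lemma \ref{reduced} or in Theorem \ref{distance}. Both hold for the Finsler seminorms considered in \cite{lar19}.
\end{rem}

\begin{rem}
The restriction on $\gamma$ in (b) is necessary. In $\mathrm U(n)$, $n\ge2$, let $N(x)=\|x\|+|\Tr x|$ and $z=\frac{2\pi}n1$. If $p$ is a rank one projection, then
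$$
N(z-2\pi p)=2\pi-\tfrac{2\pi}n<2\pi+\tfrac{2\pi}n=N(z).
$$
So the conjecture of \cite[Section 4.1]{lar26} fails, and it still fails if $\pi$ is replaced by any positive constant independent of $n$.

On any ideal in infinite dimension, take $N=\osc$ and $z=\frac{3\pi}4(p-q)$, with $p\perp q$ of rank one. Then $N(z+2\pi q)=\frac{5\pi}4<\frac{3\pi}2=N(z)$.
\end{rem}

\subsection{The Hopf-Rinow theorem}

\begin{teo}\label{hopf}
In the compact setting, assume one of the following:
\begin{enumerate}
\item[(i)] $\dim\h<\infty$;
\item[(ii)] $\I\ne\tc$, and the finite rank operators are dense in $\I$;
\item[(iii)] $\I\ne\tc$, and $N$ is complete.
\end{enumerate}
Then every $u\in\UI$ has a minimal logarithm. Hence any two points of $\UI$ are joined by a short path of the form $ve^{itz}$.
\end{teo}
\begin{proof}
In case (i) the diagonal logarithms form a coset of a lattice, on which a norm attains its minimum.

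Let $\dim\h=\infty$ and $z_0=\Arg u$. If $z_0$ has at least $m>0$ negative eigenvalues, define $z_m$ by adding $2\pi$ to the $m$ lowest. If it has at least $m$ positive eigenvalues, define $z_{-m}$ by subtracting $2\pi$ from the $m$ highest. Whenever $z_m$ is defined, $\ind z_m=m$ and $\osc z_m\le2\pi$.

Let $z$ be a diagonal logarithm of $u$. By Lemma \ref{moves}(b) we can move its eigenvalues towards $0$ by multiples of $2\pi$, without increasing $N$, until $\|z\|<2\pi$. Then $z$ comes from $z_0$ by adding $2\pi$ to some negative entries and subtracting $2\pi$ from some positive ones. So $z_m$ is defined for $m=\ind z$, and $N(z_m)\le N(z)$ by Lemma \ref{reduced}. It therefore suffices to show that $N(z_m)>N(z_0)$ for all but finitely many $m$.

Assume (ii). Let $c_n$ be the norm $N$ of a projection of rank $n$, and let $c=\sup c_n\in(0,\infty]$. By density, the finite truncations of a diagonal element of $\I$ converge to it in $\I$. So Lemma \ref{moves}(b) also allows us to replace all but finitely many entries by $0$. Given $n$ and $\epsilon>0$, for large $|m|$ the operator $z_m$ has $n$ eigenvalues of the same sign and of modulus greater than $2\pi-\epsilon$. Hence
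$$
N(z_m)\ge(2\pi-\epsilon)c_n\qquad\mbox{for large }|m| .
$$
If $c=\infty$ we are done. Otherwise, note that a finite rank operator with $0\le x\le1$ is a convex combination of finite rank projections. Applying this to the truncations of the positive and negative parts of $z_0$ gives $N(z_0)\le c\,\osc z_0<2\pi c$, and we are done again.

Assume (iii). If $\varphi(n)$ is bounded, the norm of $\I$ is equivalent to the uniform norm on finite rank operators. Their closure in $\I$ is then $\kh$, and (ii) applies. Otherwise $\varphi(n)\to\infty$, and $\|z_m\|_\I\ge\pi\varphi(|m|)$ gives $N(z_m)\to\infty$.
\end{proof}

Case (ii) includes all the $c$-numerical radii on $\kh$, and on the Schatten ideals with $p>1$.

\section{Uniqueness of short paths}\label{uniqueness}

The link between short paths and the faces of the unit ball is due, near the identity, to Larotonda \cite{lar19}; see also \cite{lm23}. For the uniform and trace norms of matrices, the short paths are described in \cite{ags}. Proposition \ref{triangle} reduces the question to the linear space $(\I_h,N)$, with no need for norming functionals.

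\subsection{Extreme speeds}

\begin{prop}\label{extreme}
Let $z\in\I_h$ be nonzero, with $\osc z<2\pi$.
\begin{enumerate}
\item[(a)] If $z$ is not extreme, there is a path from $1$ to $e^{iz}$ of length $N(z)$ which is not a reparametrization of $\delta_z$.
\item[(b)] Let $z$ be extreme, and let $\gamma$ be a path from $1$ to $e^{iz}$ of length $N(z)$. Assume either that $N$ is symmetric and $\|z\|<\pi$, or that we are in the compact setting and $\sfl(\gamma)=\ind z$. Then $\gamma$ is a reparametrization of $\delta_z$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Choose $c\in\mathbb R$ with $\|z-c\|<\pi$, and $h\ne0$ such that $N(z+\tau h)=N(z)$ for $|\tau|\le1$. For small $s>0$, the elements $x'=(1-s)z-sh$ and $y'=s(z+h)$ satisfy
$$
x'+y'=z,\qquad N(x')+N(y')=N(z),\qquad \|x'-c\|+\|y'\|+\|z-c\|<2\pi .
$$
Apply Proposition \ref{triangle} to $z-c$, and let $(x-c,y)=\Phi^{-1}(x'-c,y')$. Then $e^{ix}e^{iy}=e^{iz}$, and $\delta_x$ followed by $e^{ix}\delta_y$ has length $N(z)$.

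If this path were a reparametrization of $\delta_z$, then $x$ and $y$ would be multiples of $z$. They would commute, so $y'=y$, and $h$ would be a multiple of $z$. This contradicts the choice of $h$.

(b) Put $s(t)=L(\gamma|_{[0,t]})/N(z)$. Let $t_0$ be the least number such that $\gamma(t)=e^{is(t)z}$ on $[t_0,1]$, and suppose that $t_0>0$. Then $s(t_0)>0$, since otherwise $\gamma=1$ and $s=0$ on $[0,t_0]$. Let $z_0=s(t_0)z$, and choose $c$ with $\|z_0-c\|<\pi$. In the symmetric case take $c=0$.

For $t<t_0$ close to $t_0$, write $\gamma(t)=e^{iz_0}e^{-iy}$ with $y\in\I_h$ small. By Corollary \ref{exact}, $\gamma(t)=e^{ix}$ with $x\in\I_h$ and $\|x-c\|+\|y\|<\pi$. By functional calculus, $x$ is norm continuous in $t$ and tends to $z_0$. We claim that
\begin{equation}\label{pieces}
N(x)\le L(\gamma|_{[0,t]}),\qquad N(y)\le L(\gamma|_{[t,t_0]}).
\end{equation}
In the symmetric case this is Theorem \ref{symmetric}. In the compact setting it is Theorem \ref{distance}(b), once we check the spectral flows. Since $\gamma$ follows $\delta_z$ after $t_0$, we have $\sfl(\gamma|_{[0,t_0]})=\sfl(\delta_{z_0})$. The continuous family of segments $\delta_x$ then gives $\sfl(\gamma|_{[0,t]})=\sfl(\delta_x)$. The path $\gamma(t)^*\gamma|_{[t,t_0]}$ stays near $1$, so its spectral flow is $0=\ind y$. This proves the claim.

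Apply Corollary \ref{exact} once more to get $z_0=uxu^*+vyv^*$. By (\ref{pieces}),
$$
N(z_0)\le N(x)+N(y)\le L(\gamma|_{[0,t_0]})=N(z_0).
$$
So equality holds in (\ref{pieces}). As $z_0$ is extreme, $uxu^*$ and $vyv^*$ are nonnegative multiples of $z$. They commute, so $x=uxu^*$, and $N(x)=s(t)N(z)$ gives $x=s(t)z$. This holds for all $t<t_0$ close to $t_0$, contrary to the definition of $t_0$.
\end{proof}

\begin{teo}\label{unique}
Let $z\in\I_h$ be nonzero.
\begin{enumerate}
\item[(a)] Let $\A$ be any unital $C^*$-algebra, let $N$ be symmetric, and let $\|z\|<\pi$. Then $\delta_z$ is the unique short path from $1$ to $e^{iz}$ if and only if $z$ is extreme.
\item[(b)] In the compact setting, assume that $\dim\h<\infty$ or $\I\ne\tc$, and let $N$ be any invariant norm. Then $\delta_z$ is the unique short path from $1$ to $e^{iz}$ if and only if $z$ is extreme and is the only minimal logarithm of $e^{iz}$.
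\end{enumerate}
\end{teo}
\begin{proof}
Part (a) follows from Theorem \ref{symmetric} and Proposition \ref{extreme}.

For (b), distinct minimal logarithms give short segments which are not reparametrizations of each other. So in both directions we may assume that $z$ is the only minimal logarithm.

We first show that $\osc z<2\pi$. If $\dim\h=\infty$, Lemma \ref{moves}(b) gives $\|z\|<2\pi$. So in any dimension, if $\osc z\ge2\pi$, both ends of $\sigma(z)$ are eigenvalues. Lemma \ref{moves}(a) with $c=2\pi$ would then produce a second minimal logarithm.

If $z$ is not extreme, uniqueness fails by Proposition \ref{extreme}(a). Let $z$ be extreme and let $\gamma$ be short. By Proposition \ref{extreme}(b), it is enough to show that $m=\sfl(\gamma)-\ind z$ vanishes. Suppose that $m>0$; the case $m<0$ is treated in the same way, with signs reversed. Diagonalize $z$. By Theorem \ref{distance}, for each $\epsilon>0$ there is a diagonal integer operator $k_\epsilon$ of finite rank with
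$$
\Tr k_\epsilon=m,\qquad N(z+2\pi k_\epsilon)\le N(z)+\epsilon .
$$
If some logarithm of index $\ind z+m$ had oscillation at most $2\pi$, it would be minimal by Lemma \ref{reduced}, which is impossible. Such a logarithm always exists in finite dimension, where all markings are proper. It also exists if $z$ has at least $m$ nonpositive eigenvalues: add $2\pi$ to the $m$ lowest. Hence $\dim\h=\infty$, and the spectral projection $q_0$ of $z$ for $(-\infty,0]$ has rank less than $m$.

Let $\lambda\in(0,2\pi)$ be the largest eigenvalue of $z$, and $p$ a diagonal rank one projection with $zp=\lambda p$. Choose a finite set $S$ of more than $m$ basis vectors, containing the supports of $k_\epsilon$, $q_0$ and $p$. Let $q\ge q_0$, $q\perp p$, project onto $m$ vectors of $S$ with the lowest eigenvalues. Lemma \ref{moves}(b) and Lemma \ref{reduced} give
$$
N(z+2\pi q_0)\le N(z+2\pi q)\le N(z+2\pi k_\epsilon)\le N(z)+\epsilon .
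$$
So $z+2\pi q_0$ is minimal. Thus $q_0=0$, and all the eigenvalues of $z$ are positive.

In $z+2\pi q$, use Lemma \ref{moves}(a) to transfer $c=2\pi-\lambda$ from one of the raised entries to the entry $\lambda$. Then use Lemma \ref{moves}(b) to lower the raised entries to their original values. This gives $N(z+cp)\le N(z)+\epsilon$ for every $\epsilon$, so $N(z+cp)\le N(z)$. Also $N(z-\lambda p)\le N(z)$ by Lemma \ref{moves}(b). Hence $z$ is not extreme, a contradiction.
\end{proof}

\begin{rem}
For a strictly convex norm every nonzero $z$ is extreme, so (a) contains the uniqueness theorem of \cite{alv10}. It also decides the other cases with $0<\|z\|<\pi$. For the uniform norm of $\A$, the segment is unique exactly when $z$ is a multiple of a self-adjoint unitary, as shown for matrices in \cite{ags}. For the trace norm it is unique exactly when $z$ has rank one. For the uniform norm of $\kh$, with $\dim\h=\infty$, it is never unique.
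\end{rem}

\subsection{Points that no short path joins}

We finish by showing that the trace class has to be excluded from Theorem \ref{hopf}.

\begin{teo}\label{failure}
Let $\dim\h=\infty$ and $\I=\tc$. There are a strictly convex invariant norm $N$, equivalent to the trace norm, and an element $u\in\UI$ such that no short path joins $1$ to $u$.
\end{teo}
\begin{proof}
Fix an orthonormal basis. Let $y$ be diagonal, with entries $1$ (once), $0.9$ (nine times), $0.48$ (sixty times) and then zeros. Its trace is $T=37.9$. The sums $s_k$ of its $k$ largest entries include $s_1=1$, $s_9=8.2$ and $s_{60}=33.1$. Define a continuous invariant seminorm by
$$
N_0(x)=\max_{k\in\{1,9,60\}}\ \sup_p\ \Big|\frac{2\Tr(px)}{s_k}-\frac{\Tr x}{T}\Big|,
$$
where $p$ runs over the projections of rank $k$. Then $N_0(y)=1$.

For $j\ge1$, let $y_j$ be obtained by subtracting $1$ from the first $j$ entries of $y$. Then $\osc y_j\le1$ and $\Tr y_j=T-j$. Taking for $p$ the eigenprojections of $0.9$, $0.48$ and $-0.52$ respectively, we find
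$$
N_0(y_1)\ge\tfrac{16.2}{8.2}-\tfrac{36.9}{37.9},\qquad
N_0(y_{10})\ge\tfrac{57.6}{33.1}-\tfrac{27.9}{37.9},\qquad
N_0(y_{70})\ge\tfrac{62.4}{33.1}-\tfrac{32.1}{37.9}.
$$
These three numbers exceed $1.001$. Every other $y_j$ has two entries $a$ and $a-1$, with $a\in\{0.9,\,0.48,\,0\}$. Taking $k=1$ gives
$$
N_0(y_j)\ge1+\frac{|j-2T(1-a)|}{T}>1.001,
$$
because $2T(1-a)$ is $7.58$, $39.416$ or $75.8$. By Lemma \ref{reduced} and Remark \ref{finsler}, $N_0(y+n)>1.001$ for every diagonal integer operator $n$ of finite rank and negative trace.

Let $h\in\tc$ be diagonal with strictly positive entries, and put
$$
N=N_0+\epsilon(\|\cdot\|_1+\|\cdot\|_2),\qquad x=y+\epsilon h,\qquad u=e^{2\pi ix}.
$$
The norm $N$ is invariant, strictly convex and equivalent to $\|\cdot\|_1$. The diagonal logarithms of $u$ are the operators $2\pi(x+n)$. Fix $\epsilon>0$ so small that $N(x)<1.001-\epsilon N_0(h)$. Then $N(x)<N(x+n)$ whenever $\Tr n<0$, so these logarithms are not minimal.

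If $\Tr n\ge0$, then $x+n$ has an entry greater than $1$: the first one if $n=0$, and otherwise any entry where $n$ is positive. Since the entries tend to $0$, two of them differ by more than $1$. By the strict form of Lemma \ref{moves}(a), $2\pi(x+n)$ is not minimal either. So $u$ has no minimal logarithm.

Suppose that $\gamma$ is a short path from $1$ to $u$. Cut it into at least two pieces, each with length in $(0,1)$ for the uniform norm. Two consecutive pieces, translated to start at $1$, form a short path along which $\ell<2$. This path has spectral flow zero, and ends at a point $e^{iz}$ with $\|z\|<2$. Its length is $N(z)$ by Theorem \ref{distance}(b), so $z\ne0$. By Proposition \ref{extreme}(b), it is a reparametrization of $\delta_z$.

It follows that all the speeds of $\gamma$ lie on one ray. Their integral is then a logarithm of $u$ of norm $L(\gamma)=d_N(1,u)$, which is a contradiction.
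\end{proof}

\begin{rem}
In this example $d_N$ is equivalent to the distance of the trace norm, so it is complete \cite{alv10}. There is no minimizing curve in the metric sense either. Indeed, for $v$ near $1$ the logarithm $\Arg v$ is minimal, since all the others have $N\ge\epsilon\pi$. So a fine polygon inscribed in such a curve would be a short path.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ags} J. Antezana, E. Ghiglioni, D. Stojanoff, {\it Minimal curves in $U(n)$ and $Gl(n)^+$ with respect to the spectral and the trace norms}, arXiv:1907.03368.

\bibitem{alv10} J. Antezana, G. Larotonda, A. Varela, {\it Short paths for symmetric norms in the unitary group}, arXiv:1001.0263.

\bibitem{alv12} J. Antezana, G. Larotonda, A. Varela, {\it Thompson-type formulae}, J. Funct. Anal. 262 (2012), 1515--1528.

\bibitem{alv14} J. Antezana, G. Larotonda, A. Varela, {\it Optimal paths for symmetric actions in the unitary group}, Comm. Math. Phys. 328 (2014), 481--497.

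\bibitem{jeffrey} L.C. Jeffrey, {\it Extended moduli spaces of flat connections on Riemann surfaces}, Math. Ann. 298 (1994), 667--692.

\bibitem{kv} M. Kashiwara, M. Vergne, {\it The Campbell-Hausdorff formula and invariant hyperfunctions}, Invent. Math. 47 (1978), 249--272.

\bibitem{kato} T. Kato. Perturbation theory for linear operators. Second edition. Springer, Berlin, 1976.

\bibitem{lar19} G. Larotonda, {\it The metric geometry of infinite dimensional Lie groups and their homogeneous spaces}, Forum Math. 31 (2019); arXiv:1805.02631.

\bibitem{lar26} G. Larotonda, {\it Short curves in homogeneous spaces of the unitary group for unitarily invariant norms}, arXiv:2610.31535 (2026).

\bibitem{lm23} G. Larotonda, M. Miglioli, {\it Hofer's metric in compact Lie groups}, Groups Geom. Dyn. 17 (2023); arXiv:1907.09843.

\bibitem{mig} M. Miglioli, {\it Geometry of infinite dimensional unitary groups: convexity and fixed points}, arXiv:2203.06315.

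\bibitem{phillips} J. Phillips, {\it Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. 39 (1996), 460--467.

\bibitem{pr} H. Porta, L. Recht, {\it Minimality of geodesics in Grassmann manifolds}, Proc. Amer. Math. Soc. 100 (1987), 464--466.

\bibitem{robert} L. Robert, {\it Normal subgroups of invertibles and of unitaries in a $C^*$-algebra}, arXiv:1603.01884.

\bibitem{rouviere} F. Rouvi\`ere. Symmetric spaces and the Kashiwara-Vergne method. Lecture Notes in Mathematics 2115. Springer, 2014.

\bibitem{szarek} S.J. Szarek, {\it Metric entropy of homogeneous spaces}, arXiv:math/9701213.

\bibitem{thompson} R.C. Thompson, {\it Proof of a conjectured exponential formula}, Linear and Multilinear Algebra 19 (1986), 187--197.

\end{thebibliography}
\end{document}
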